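# The essential norm of the anti-analytic pull-back and the automorphisms of $H^\infty+C$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Shen proved that a strongly quasisymmetric circle homeomorphism $h$ is strongly symmetric if and only if the anti-analytic part of $F\mapsto F\circ h$ is compact on BMOA. We determine the essential norm of this operator up to absolute constants. We also remove the regularity hypothesis: for an arbitrary homeomorphism, weak compactness from the disc algebra into the Bloch space already forces strong symmetry. As an application, we show that the automorphisms of Sarason's algebra $H^\infty+C$ are exactly the compositions with strongly symmetric homeomorphisms.

## 1. Introduction

Let $h$ be a homeomorphism of the unit circle $\mathbb T$, and write $h'$ for its angular derivative. Suppose that $h$ is orientation-preserving and absolutely continuous. It is *strongly quasisymmetric* ($h\in\mathrm{SQS}$) if $h'\in A_\infty$, and *strongly symmetric* ($h\in\mathrm{SS}$) if $\log h'\in\mathrm{VMO}$. The class $\mathrm{SQS}(\mathbb R)$ is defined in the same way.

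Let $P_-$ be the projection onto negative frequencies, let $P_+=\mathrm{Id}-P_-$, and put
$$C_hu=u\circ h,\qquad B_hF=P_-(F\circ h).$$
The function $B_hF$ is the complex conjugate of the function $P_h^-F$ of [FHS, LS]. On the disc algebra $A$, the operator $B_h$ is defined for every homeomorphism. The spaces BMO, BMOA, VMOA and the Bloch space $\mathcal B$ are taken modulo constants. **All constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.**

### Known results

Jones [J] proved that $C_h$ is bounded on BMO exactly when $h\in\mathrm{SQS}$, for orientation-preserving $h$. Fan, Hu and Shen [FHS] proved that $B_h$ is compact on BMOA if $h\in\mathrm{SS}$, and conjectured the converse. The best result I know is the solution of that conjecture.

**Theorem (Liu–Shen [LS]).** *Let $h\in\mathrm{SQS}$. Then $B_h$ is compact on BMOA if and only if $h\in\mathrm{SS}$.*

Upper bounds for the operator norm are also known. Near the identity they follow from the analyticity theorem of Coifman and Meyer [CM]. In general they follow from bounds for $C_h$ in terms of $A_\infty$ constants; see [JLX]. The related papers [L] and [LS2] treat the analytic part of $C_h$ and its action on $H^{1/2}$, respectively.

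Muhly and Xia [MX] determined the automorphisms of the Toeplitz algebra of the form $T_f\mapsto T_{f\circ h}+\text{compact}$ when $h$ is a bi-Lipschitz homeomorphism. Such maps $h$ preserve $H^\infty+C$.

### New results

For an arc or interval $I$ put
$$\Lambda(h,I)=\frac1{|I|}\int_I\Big|\log h'-\log\frac{|h(I)|}{|I|}\Big|,$$
$$\Lambda(h)=\sup_I\Lambda(h,I),\qquad \Lambda_0(h)=\limsup_{|I|\to0}\Lambda(h,I).$$
Let $d(h)=\operatorname{dist}_{\mathrm{BMO}}(\log h',\mathrm{VMO})\in[0,\infty]$. We set $\Lambda(h)=\Lambda_0(h)=d(h)=\infty$ if $h$ reverses orientation or is not absolutely continuous.

For an operator $T$, let $\|T\|_e$ be its distance to the compact operators. Let $\|T\|_u$ be its distance to the operators that are not bounded below on any subspace isomorphic to $c_0$. This class contains all weakly compact, strictly singular and completely continuous operators. The distance from $T$ to each of these three classes therefore lies between $\|T\|_u$ and $\|T\|_e$.

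**Theorem 1.**

*(a) Let $h\in\mathrm{SQS}$, and let $X$ be BMOA or VMOA. Then $B_h:X\to\overline{\mathrm{BMOA}}$ satisfies*
$$\|B_h\|_e\asymp\|B_h\|_u\asymp\Lambda_0(h).$$

*(b) Let $k\in\mathrm{SQS}(\mathbb R)$. On BMOA of the upper half-plane $\mathbb H$, we have $\|B_k\|\asymp\Lambda(k)$.*

The Liu–Shen theorem is the statement that $\|B_h\|_e=0$ if and only if $\Lambda_0(h)=0$. The constants in Theorem 1 do not depend on the $A_\infty$ constant of $h'$.

One cannot replace $\Lambda_0(h)$ by $d(h)$ in (a). For $0<a<1$, the circle maps given by $t\mapsto\pi\operatorname{sgn}(t)|t/\pi|^a$, $|t|\le\pi$, have $d(h)\lesssim1$ but $\Lambda_0(h)\ge\log(1/a)-1$.

**Theorem 2.** *Let $h$ be any homeomorphism of $\mathbb T$, and let $Y$ be $\overline{\mathrm{BMOA}}$ or $\overline{\mathcal B}$. Then $B_h:A\to Y$ satisfies*
$$\|B_h\|_e\asymp\|B_h\|_u\asymp\min\{1,d(h)\}.$$
*In particular, each of compactness, weak compactness, strict singularity and complete continuity of $B_h:A\to Y$ is equivalent to $h\in\mathrm{SS}$.*

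Here absolute continuity and quasisymmetry are conclusions, not hypotheses.

**Theorem 3.**

*(a) Let $h$ be a homeomorphism of $\mathbb T$ with absolutely continuous inverse, so that $C_h$ is defined on $L^\infty$. Then*
$$\sup_{F\in H^\infty,\ \|F\|_\infty\le1}\operatorname{dist}_{L^\infty}(F\circ h,\,H^\infty+C)\asymp\min\{1,d(h)\}.$$

*(b) The automorphisms of the complex algebra $H^\infty+C$ are exactly the maps $C_h$ with $h\in\mathrm{SS}$.*

The automorphisms of $H^\infty$ come from Möbius maps. Part (b) therefore identifies the VMO-Teichmüller space with the coset space $\operatorname{Aut}(H^\infty+C)/\operatorname{Aut}(H^\infty)$. For bi-Lipschitz $h$, the qualitative form of (a) is close to [MX], and I claim no novelty for that case.

The proof in [LS] tests a singular kernel on characteristic functions and uses quasisymmetry. We instead dualize and apply the F. and M. Riesz theorem. This shows that $h^{-1}$ and its derivative are close to those of a Möbius map at each scale, with linear error (§3). We then compare consecutive scales (§4).

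## 2. Notation and standard tools

Write $u_I$ or $\langle u\rangle_I$ for the mean of $u$ over $I$. Put
$$M(u,I)=\langle|u-u_I|\rangle_I,\qquad \|u\|_{*,I}=\sup_{I'\subset I}M(u,I'),\qquad \|u\|_*=\sup_IM(u,I).$$
We denote the Hilbert transform by $H$, the Hardy–Littlewood maximal operator by $\mathcal M$, and the closed unit ball of $A$ by $A_1$. The variable on $\mathbb T$ is $\zeta$, and $m$ is normalized Lebesgue measure. Measures carry the total variation norm.

We use freely the classical theory of $H^p$, BMO, Carleson measures and $H^\infty+C$, as in [G], together with the following facts.

**(T1)** The John–Nirenberg inequality gives $\langle\exp(c|u-u_I|/\|u\|_{*,I})\rangle_I\le2$. Hence there is $\varepsilon_0>0$ such that $\|\log w\|_{*,I}\le\varepsilon\le\varepsilon_0$ implies
$$\big\langle|(w/w_I)^{\pm1}-1|^6\big\rangle_I^{1/6}\lesssim\varepsilon.\tag{1}$$
If moreover $w=g'$ with $g$ absolutely continuous on $I$, then $g^{-1}$ is absolutely continuous on $g(I)$, and
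$$\Lambda(g,I)+\Lambda(g^{-1},g(I))=\Big\langle\Big(1+\frac w{w_I}\Big)\Big|\log\frac w{w_I}\Big|\Big\rangle_I\lesssim\varepsilon.\tag{2}$$

**(T2)** By [Sa], $\operatorname{dist}(u,\mathrm{VMO})\asymp\limsup_{|I|\to0}M(u,I)$. Also $M(\log h',I)\le2\Lambda(h,I)$. Together with (2), this gives
$$d(h)\lesssim\Lambda_0(h),\qquad \min\{1,d(h)\}\asymp\min\{1,\Lambda_0(h)\}.\tag{3}$$
A weight $w$ is in $A_\infty$ if and only if $\log w_I-(\log w)_I$ is bounded [Hr]. Hence $\Lambda_0(h)<\infty$ if and only if $h\in\mathrm{SQS}$. The class SQS is a group, and $A_\infty$ weights lie locally in $L^r$ for some $r>1$.

**(T3)** (John–Strömberg [St].) Suppose that for each interval $J\subset J_0$ there is a constant $a_J$ with $|\{x\in J:|u-a_J|>t\}|\le|J|/4$. Then $\|u\|_{*,J_0}\lesssim t$.

**(T4)** (Coifman–Rochberg [CR].) If $0\ne f\in L^1$, then $\|\log\mathcal Mf\|_*\lesssim1$.

**(T5)** Put $\tau_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$. Every nonatomic probability measure $\nu$ on $\mathbb T$ has a unique *barycenter* $b\in\mathbb D$, defined by $\int\tau_b\,d\nu=0$ [DE].

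If such measures $\nu_n$ tend weakly to the point mass at $p$, then their barycenters $b_n$ tend to $p$. Otherwise a subsequence of $\tau_{b_n}$ would converge uniformly near $p$, and along it $|\int\tau_{b_n}d\nu_n|\to1$.

**(T6)** (Bessaga–Pełczyński; see [D, Ch. V].) Suppose $\|\sum_{j\le N}\epsilon_jx_j\|\le K$ for all $N$ and all $|\epsilon_j|\le1$. If $S$ is not bounded below on any copy of $c_0$, then $\|Sx_j\|\to0$. Consequently $\limsup_j\|Tx_j\|\le K\|T\|_u$ for every bounded $T$.

Let $\omega_z$ be harmonic measure at $z\in\mathbb D$, and put
$$D_zf=\int f\,\tau_z\,d\omega_z=(1-|z|^2)\,\bar\partial P[f](z),$$
where $P[f]$ is the Poisson extension. Then $\sup_z|D_zf|=\|P_-f\|_{\overline{\mathcal B}}\lesssim\|P_-f\|_*$. Define
$$\delta(h,z)=\sup_{F\in A_1}|D_z(F\circ h)|,\qquad \delta_*(h)=\limsup_{|z|\to1}\delta(h,z).$$
For automorphisms $N_1,N_2$ of $\mathbb D$,
$$\delta(N_2\circ h\circ N_1,z)=\delta(h,N_1z).\tag{4}$$

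## 3. Rigidity at one scale

**Lemma 4.** *Let $\nu$ be a probability measure on $\mathbb T$ with $|\int\zeta F\,d\nu|\le\varepsilon$ for all $F\in A_1$. Let $w$ be the density of its absolutely continuous part with respect to $m$. Then*
$$m\{|w-1|>t\}\lesssim\varepsilon/t\quad(t>0),\qquad\|\nu-m\|\lesssim\sqrt\varepsilon.$$

*Proof.* By Hahn–Banach there is a measure $\sigma$ with $\|\sigma\|\le\varepsilon$ such that $\nu-\sigma$ annihilates $\zeta A$. By the F. and M. Riesz theorem, $\nu-\sigma=\Phi\,m$ with $\Phi\in H^1$. Since $\nu$ is real and has mass one,
$$\|\operatorname{Im}\Phi\|_1\le\varepsilon,\qquad|\Phi(0)-1|\le\varepsilon,\qquad\|w-\operatorname{Re}\Phi\|_1\le\varepsilon.$$
Apply Kolmogorov's weak-type inequality to $\operatorname{Re}(\Phi-\Phi(0))=-H(\operatorname{Im}\Phi)$. This gives the first estimate. It follows that
$$\|\nu-m\|=2\int(1-w)^+dm\lesssim t+\varepsilon/t$$
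for all $t>0$, which gives the second. ∎

**Lemma 5.** *Let $h$ be a homeomorphism of $\mathbb T$ and $g=h^{-1}$. Suppose $\int g\,dm=0$ and $\delta(h,0)\le\delta\le1/(4\pi)$. Then $h$ preserves orientation, and for some $\lambda\in\mathbb T$,*
$$\int|g-\lambda\zeta|\,dm\lesssim\delta,\qquad m\{|g'-1|>t\}\lesssim\delta/t,\qquad\|h_*m-m\|\lesssim\sqrt\delta.$$

*Proof.* The function $g$ is continuous and of bounded variation. For $F\in A_1$,
$$\Big|\int F\,dg\Big|=\Big|\int(F\circ h)\,d\zeta\Big|=2\pi|D_0(F\circ h)|\le2\pi\delta.$$
As in Lemma 4, we get $dg=\Phi\,d\zeta+\sigma$ with $\Phi\in H^1$ and $\|\sigma\|\le2\pi\delta$.

Let $\Psi$ be the primitive of $\Phi$ with $\Psi(0)=0$. Then $\Psi\in A$, and $\Psi$ is absolutely continuous on $\mathbb T$. The function $g-\Psi$ has mean zero and total variation at most $2\pi\delta$. Hence
$$\|g-\Psi\|_\infty\le2\pi\delta\le\tfrac12.$$
By the argument principle, the degree $\pm1$ of $g$ equals the number of zeros of $\Psi$. So the degree is $1$, and $\Psi=\zeta e^\psi$ with $\psi\in A$.

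On $\mathbb T$ we have $|\operatorname{Re}\psi|\lesssim\delta$, so $\|\psi-i\operatorname{Im}\psi(0)\|_2\lesssim\delta$. This proves the first estimate, with $\lambda=e^{i\operatorname{Im}\psi(0)}$.

Put $\nu=h_*m$. Write $g(e^{i\theta})=\lambda e^{i(\theta+v(\theta))}$, where $v$ is continuous, periodic and of bounded variation. Then $2\pi\,d\nu=d\theta+dv$. The integral of $|e^{iv}-1|\,dv$ over a period is zero, by the chain rule for continuous functions of bounded variation. Therefore
$$\int|g-\lambda\zeta|\,d\nu=\int|g-\lambda\zeta|\,dm\lesssim\delta.$$
Since $\int gF\,d\nu=D_0(F\circ h)$, it follows that $|\int\zeta F\,d\nu|\lesssim\delta$ for all $F\in A_1$. The absolutely continuous part of $\nu$ has density $g'$, so Lemma 4 gives the other two estimates. ∎

## 4. Comparing scales

For $z\in\mathbb H$ let $\gamma_z(x)=(x-z)/(x-\bar z)$. For an increasing homeomorphism $k$ of $\mathbb R$, put
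$$\delta(k,z)=\delta(\gamma_i\circ k\circ\gamma_z^{-1},0).$$

**Proposition 6.** *For every increasing homeomorphism $k$ of $\mathbb R$ and every homeomorphism $h$ of $\mathbb T$,*
$$\min\{1,\Lambda(k)\}\lesssim\sup_{z\in\mathbb H}\delta(k,z),\qquad\min\{1,\Lambda_0(h)\}\lesssim\delta_*(h).$$

*Proof.* Let $g=k^{-1}$. Fix $0<\delta\le c_0$, where $c_0$ is a sufficiently small absolute constant. For $J=[\xi-\eta,\xi+\eta]$, (T5) gives a unique $z_J\in\mathbb H$ such that the circle homeomorphism
$$g_J=\gamma_{z_J}\circ g\circ\gamma_{\xi+i\eta}^{-1}$$
has mean zero. Call $J$ *good* if $\delta(k,z_J)\le\delta$.

**Step 1: one good interval.** Let $J$ be good. We claim that
$$|g(J)|\lesssim\int_Jg',\tag{5}$$
and that there are $a_J\in\mathbb R$ and $\kappa_J\in[-\frac12,\frac12]$ such that
$$\big|\log g'(\xi+\eta y)-a_J+2\log(1-\kappa_Jy)\big|\lesssim\delta\tag{6}$$
for all $y\in[-1,1]$ outside a set of measure at most $1/10$.

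Put $G(y)=(g(\xi+\eta y)-\operatorname{Re}z_J)/\operatorname{Im}z_J$, so that $g_J=\gamma_i\circ G\circ\gamma_i^{-1}$. Since $g_J(1)=1$, we can write $g_J(e^{i\theta})=e^{i\phi(\theta)}$, where $\phi$ is an increasing homeomorphism of $[0,2\pi]$. With $y=-\cot(\theta/2)$,
$$G(y)=-\cot\frac{\phi(\theta)}2,\qquad G'(y)=\phi'(\theta)\,\frac{\sin^2(\theta/2)}{\sin^2(\phi(\theta)/2)}\quad\text{a.e.}$$

By (4), Lemma 5 applies to $g_J^{-1}$. Its third estimate gives $\sup|\phi(\theta)-\theta|\lesssim\sqrt\delta$. Its first estimate then gives $\lambda=e^{i\beta}$ with
$$|\beta|\lesssim\sqrt\delta,\qquad\int_0^{2\pi}|\phi(\theta)-\theta-\beta|\,d\theta\lesssim\delta.$$
The range $|y|\le1$ corresponds to $\pi/2\le\theta\le3\pi/2$, where $dy/d\theta\asymp1$. By Chebyshev's inequality and the second estimate of Lemma 5,
$$|\phi(\theta)-\theta-\beta|+|\phi'(\theta)-1|\lesssim\delta$$
outside a set of $y$ of measure at most $1/10$. Off that set,
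$$\log G'(y)=-2\log\frac{\sin((\theta+\beta)/2)}{\sin(\theta/2)}+O(\delta)=-2\log\Big(\cos\frac\beta2-y\sin\frac\beta2\Big)+O(\delta).$$
This is (6), with $\kappa_J=\tan(\beta/2)$. For small $c_0$ we also have $G'\ge1/2$ off the exceptional set, and $G(1)-G(-1)\le3$. This proves (5).

**Step 2: two consecutive scales.** Suppose that $J$ and the concentric interval $2J$ are good. The estimates (6) for $J$ and $2J$ hold simultaneously at the points $\xi+\eta y$, for $y$ in a subset of $[-1,1]$ of measure at least $17/10$. So there are two points of $[-1,1]$, at distance at least $1$, at which the values of
$$\log(1-\kappa_Jy)-\log(1-\kappa_{2J}y/2)$$
differ by $O(\delta)$. The derivative of this function is
$$\frac{\kappa_{2J}/2-\kappa_J}{(1-\kappa_Jy)(1-\kappa_{2J}y/2)}.$$
The mean value theorem gives
$$|\kappa_J|\le\tfrac12|\kappa_{2J}|+O(\delta).\tag{7}$$

**Step 3: the line.** Fix $n$ with $2^{-n}\le\delta$. Suppose that every subinterval of $2^nJ_0$ is good. Iterating (7) $n$ times gives $|\kappa_J|\lesssim\delta$ for every $J\subset J_0$. By (6), $|\log g'-a_J|\lesssim\delta$ on all but one twentieth of each such $J$.

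In particular, $g'>0$ a.e. on $J_0$, by the density theorem. By (T3), $\|\log g'\|_{*,J_0}\lesssim\delta$. Since (5) holds for all $J\subset J_0$, the map $g$ is absolutely continuous on $J_0$. By (2),
$$k\text{ is absolutely continuous on }g(J_0),\quad\text{and}\quad\Lambda(k,g(J_0))\lesssim\delta.\tag{8}$$

If $\sup_z\delta(k,z)<\delta\le c_0$, then all intervals are good, so $\Lambda(k)\lesssim\delta$. If the supremum is at least $c_0$, there is nothing to prove. This gives the first assertion.

**Step 4: the circle.** Suppose $\delta_*(h)<\delta\le c_0$. As $a\in\mathbb D$ tends to a point of $\mathbb T$, the barycenter $z$ of $(h^{-1})_*\omega_a$ tends to $\mathbb T$, by (T5). Lemma 5 then applies to $\tau_a\circ h\circ\tau_z^{-1}$, so $h$ preserves orientation.

Fix $p\in\mathbb T$. Choose Möbius maps $N_1,N_2:\mathbb H\to\mathbb D$ with $N_1(0)=p$ and $N_2(\infty)=h(N_1(\infty))$. Put $k=N_2^{-1}\circ h\circ N_1$. By (4), $\delta(k,z)=\delta(h,N_1z)$. By (T5), $z_J\to0$ as both endpoints of $J$ tend to $k(0)$. Thus all intervals in some neighbourhood of $k(0)$ are good.

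By (8), $k$ is absolutely continuous near $0$, and $\Lambda(k,I)\lesssim\delta$ for all $I$ in a neighbourhood of $0$. The functions $\log|N_j'|$ are continuous. So $h$ is absolutely continuous near $p$, and $\Lambda(h,I)\lesssim\delta$ for all arcs $I$ in a sufficiently small neighbourhood of $p$. Compactness of $\mathbb T$ gives $\Lambda_0(h)\lesssim\delta$. ∎

## 5. Lower bounds

### The disc algebra

The next lemma is a gliding-hump construction with peak functions. Copies of $c_0$ were used for a similar purpose, for analytic composition operators on BMOA, in [LNST].

**Lemma 7.** *Let $\nu_n$ be nonatomic probability measures on $\mathbb T$ tending weakly to the point mass at $q$, and let $F_n\in A_1$. Then there are $n_1<n_2<\cdots$ and $f_j\in A$ such that $\sum|f_j|\le\sqrt2$ on $\overline{\mathbb D}$, the sum $f=\sum f_j$ belongs to $H^\infty$, and*
$$\|f_j-F_{n_j}\|_{L^2(\nu_{n_j})}+\|f-F_{n_j}\|_{L^2(\nu_{n_j})}\to0.$$

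*Proof.* Let $s(z)=(1-\bar qz)^{1/2}$ and $r=\operatorname{Re}s$. Then $|s|\le\sqrt2\,r$ on $\overline{\mathbb D}$, and $r$ vanishes only at $q$. For $0\le a<b$,
$$|e^{-as}-e^{-bs}|\le|s|\int_a^be^{-tr}dt\le\sqrt2\,(e^{-ar}-e^{-br}).$$
Put $a_1=0$. Given $a_j$, choose first $n_j$ (larger than the preceding indices) and then $a_{j+1}>a_j+1$ so that
$$\|1-e^{-a_jr}\|_{L^2(\nu_{n_j})}<1/j,\qquad\|e^{-a_{j+1}r}\|_{L^2(\nu_{n_j})}<1/j.$$
Let $\rho_j=e^{-a_js}-e^{-a_{j+1}s}$ and $f_j=\rho_jF_{n_j}$. Then $\sum|\rho_j|\le\sqrt2$. On $\overline{\mathbb D}\setminus\{q\}$ this series converges locally uniformly, and $\sum\rho_j=1$. On that set, both $|f_j-F_{n_j}|$ and $|f-f_j|$ are at most
$$\sum_{i\ne j}|\rho_i|\le\sqrt2\,\big(1-e^{-a_jr}+e^{-a_{j+1}r}\big).$$
The right side tends to zero in the norm of $L^2(\nu_{n_j})$. ∎

Let $h$ be any homeomorphism. Choose $z_n\to p\in\mathbb T$ and $F_n\in A_1$ with $|D_{z_n}(F_n\circ h)|\to\delta_*(h)$. Apply Lemma 7 to $\nu_n=h_*\omega_{z_n}$. Since $|D_{z_n}(u\circ h)|\le\|u\|_{L^2(\nu_n)}$, we obtain
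$$\liminf_j\|B_hf_j\|_{\overline{\mathcal B}}\ge\delta_*(h),\qquad\limsup_{|z|\to1}|D_z(f\circ h)|\ge\delta_*(h).\tag{9}$$
The natural maps $A\to\mathrm{VMOA}\to\mathrm{BMOA}\to\mathcal B$ are bounded. So (9), (T6) and Proposition 6 give
$$\|B_h\|_u\gtrsim\min\{1,\Lambda_0(h)\}\tag{10}$$
for every pair of spaces in Theorems 1(a) and 2.

### Large values of $\Lambda$

The second test function below is familiar from the theory of $A_\infty$ constants; see [OPRR].

**Lemma 8.** *Let $h$ be strongly quasisymmetric on $\mathbb R$ or $\mathbb T$, and let $I$ be an interval. On $\mathbb T$, assume $|h(5I)|<\pi$. Then*
$$\Lambda(h,I)\lesssim1+K,\qquad\text{where }K=\sup\{M(u\circ h,5I):u\text{ real},\ \|u\|_*\le1\}.$$

*Proof.* Divide $5I$ into consecutive intervals $I_{-2},\dots,I_2$ of equal length, so that $I_0=I$. For real $u$,
$$|(u\circ h)_{I_i}-(u\circ h)_{I_j}|\le5K\|u\|_*.$$
Put $J_j=h(I_j)$, $J=J_0$ and $L=\log^+(|J|/|J_1|)$.

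Let $b$ be the common endpoint of $J$ and $J_1$. The function $\log^+(|J|/\operatorname{dist}(\cdot,b))$ has BMO norm $O(1)$. It is at least $L$ on $J_1$ and vanishes on $J_{-1}$. Hence $L\lesssim K$.

Next put $w=(h^{-1})'$ and $u=\log^+(\mathcal M(w\chi_J)/w_J)$. By (T4), $\|u\|_*\lesssim1$. On $J_2$ we have $\mathcal M(w\chi_J)\le w_J|J|/|J_1|$, so $u\le L$ there. Almost everywhere on $I$ we have $u\circ h\ge\log^+(\langle h'\rangle_I/h')$. Finally, $\langle\log^+(h'/\langle h'\rangle_I)\rangle_I\le1$. Therefore
$$\Lambda(h,I)\le1+(u\circ h)_I\le1+L+O(K)\lesssim1+K.\qquad∎$$

Every real $u\in\mathrm{BMO}$ satisfies $\|u\|_*\le2\|P_-u\|_*$. Applying this to $u=(Hv)\circ h$, for real $v\in L^\infty$, gives
$$\|(Hv)\circ h\|_*\lesssim\|B_h(v+iHv)\|_*+\|v\|_\infty.\tag{11}$$

**Lower bound in Theorem 1(b).** Every real $u$ with $\|u\|_*\le1$ is, modulo constants, of the form $v_0+Hv$, with $v_0,v$ real and $\|v_0\|_\infty+\|v\|_\infty\lesssim1$. So (11) and Lemma 8 give $\Lambda(k)\lesssim1+\|B_k\|$. Proposition 6 gives
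$$\min\{1,\Lambda(k)\}\lesssim\sup_z\delta(k,z)\lesssim\|B_k\|.$$
Together these yield $\Lambda(k)\lesssim\|B_k\|$.

**Lower bound in Theorem 1(a).** By (10), it suffices to prove $\Lambda_0(h)\lesssim1+\|B_h\|_u$. In this argument, integrals are taken with respect to arc length.

Choose arcs $I_n$ shrinking to a point $p$, with $\Lambda(h,I_n)\to\Lambda_0(h)$. For large $n$, Lemma 8 gives real functions $u_n$ and $a_n$ such that
$$\Lambda_0(h)\lesssim1+\int(u_n\circ h)\,a_n.$$
Here $\|u_n\|_*\le1$, while $a_n$ has mean zero and satisfies $|a_n|\le2\chi_{5I_n}/|5I_n|$.

Put $b_n=(a_n\circ h^{-1})(h^{-1})'$. This function has mean zero, belongs to $L^r$ for some $r>1$, and satisfies $\|b_n\|_1\le2$. Since $\int(u_n\circ h)a_n=\int u_nb_n$, Fefferman's duality inequality gives
$$\Lambda_0(h)\lesssim1+\|Hb_n\|_1.$$

The supports of $b_n$ shrink to $q=h(p)$. As $b_n$ has mean zero, $Hb_n\to0$ uniformly outside each neighbourhood of $q$. We can therefore choose, inductively, indices $n_j$ and real continuous functions $v_j$ with $|v_j|\le1$, whose supports are pairwise disjoint and omit $q$, such that
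$$\int v_j\,Hb_{n_j}\ge\|Hb_{n_j}\|_1-1.$$
The left side equals $-\int((Hv_j)\circ h)\,a_{n_j}$, so it is at most $2\|(Hv_j)\circ h\|_*$. By (11), the functions $F_j=v_j+iHv_j\in\mathrm{VMOA}$ satisfy
$$\Lambda_0(h)\lesssim1+\|B_hF_j\|_*.$$
Disjointness of the supports gives $\|\sum_{j\le N}\epsilon_jF_j\|_*\lesssim1$ whenever $|\epsilon_j|\le1$. Now (T6) gives the required bound.

## 6. Upper bounds

**Lemma 9.** *On BMO, $\|C_k\|\lesssim1+\Lambda(k)$ for $k\in\mathrm{SQS}(\mathbb R)$, and $\|C_h\|_e\lesssim1+\Lambda_0(h)$ for $h\in\mathrm{SQS}$.*

*Proof.* Let $\|u\|_*\le1$, $J=h(I)$ and $f=c|u-u_J|$, with $c$ as in (T1). By Jensen's inequality,
$$\exp\Big\langle f\circ h+\log\frac{h'}{\langle h'\rangle_I}\Big\rangle_I\le\langle e^f\rangle_J\le2.$$
Hence, on the line or the circle,
$$\langle|u\circ h-u_{h(I)}|\rangle_I\lesssim1+\Lambda(h,I).\tag{12}$$
This proves the first assertion.

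On the circle, choose $r>0$ such that $\Lambda(h,I)\le\Lambda_0(h)+1$ whenever $|I|\le2r$. Let $K_t$ be convolution with an even smooth probability density supported in $[-t,t]$. This operator is compact on BMO.

Put $v=u-K_tu$, so that $\|v\|_*\le2$. For every arc $J$,
$$\Big|\int_Jv\Big|=\Big|\int(u-u_{\mathbb T})(\chi_J-K_t\chi_J)\Big|\lesssim\sqrt t.$$
So we can fix $t$, independently of $u$, such that $|v_{h(I)}|\le1$ whenever $|I|\ge r$.

By (12), $M(v\circ h,I)\lesssim1+\Lambda_0(h)$ for $|I|\le2r$. Also $\langle|v\circ h|\rangle_I\lesssim1+\Lambda_0(h)$ for $r\le|I|\le2r$. Every longer arc is a disjoint union of arcs of the latter kind. Hence $\|C_h-C_hK_t\|\lesssim1+\Lambda_0(h)$. ∎

The next estimate goes back to Coifman and Meyer [CM]. For completeness we prove it, using an extension of Beurling–Ahlfors type as in Semmes [Se].

**Lemma 10.** *There is $\varepsilon_1>0$ such that, if $k$ is strongly quasisymmetric on $\mathbb R$ or $\mathbb T$ and $\|\log k'\|_*\le\varepsilon\le\varepsilon_1$, then $\|B_k\|\lesssim\varepsilon$ on BMOA.*

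*Proof.* The map $u\mapsto u(e^{ix})$ embeds $\mathrm{BMO}(\mathbb T)$ isomorphically in $\mathrm{BMO}(\mathbb R)$ and commutes with $P_-$. By lifting, it is enough to treat the line.

Let $w=k'$. Fix an even smooth probability density $\varphi$ supported in $[-1,1]$, and write $\varphi_y=y^{-1}\varphi(\cdot/y)$. Define
$$W(x,y)=w*\varphi_y(x),\qquad\Phi(x+iy)=k*\varphi_y(x)+iyW(x,y).$$
Then $\Phi$ maps $\mathbb H$ into $\mathbb H$, and $|\Phi(x+iy)-k(x)|\lesssim k(x+y)-k(x-y)$. So $\Phi$ extends $k$ continuously. It has polynomial growth because $w$ is doubling.

Differentiation gives
$$\Phi_x-W=i\,w*(\varphi')_y,\qquad\Phi_y-iW=-w*(t\varphi)_y-i\,w*((t\varphi)')_y.$$
All three kernels have mean zero. Thus $\bar\partial\Phi=w*\psi_y$ for a fixed smooth $\psi$ of mean zero supported in $[-1,1]$. By (1), $D\Phi=W(\mathrm{Id}+O(\varepsilon))$. For small $\varepsilon_1$, the symmetric part of $D\Phi$ is positive definite, so $\Phi$ is injective on the convex set $\mathbb H$. Its Jacobian is comparable to $W^2$.

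Let $F\in\mathrm{BMOA}$ with $\|F\|_*\le1$. We claim that for each box $Q=I\times(0,|I|)$,
$$\iint_Q|\bar\partial(F\circ\Phi)|\lesssim\varepsilon|I|.\tag{13}$$
After affine changes of variable we may assume $|I|=1$ and $w_{3I}=1$. Then $\Phi(Q)$ lies in a Carleson box of side $O(1)$. The Carleson measure characterization of BMOA gives
$$\iint_Q|F'(\Phi)|^2\,yW^3\asymp\iint_{\Phi(Q)}|F'(z)|^2\operatorname{Im}z\lesssim1.$$
On $Q$, Jensen's inequality gives $1/W\lesssim\mathcal M(w^{-1}\chi_{3I})(x)$. Also $w*\psi_y=((w-1)\chi_{3I})*\psi_y$ on $Q$. Hölder's inequality, the maximal theorem, the Littlewood–Paley inequality in $L^4$, and (1) now give
$$\iint_Q\frac{|w*\psi_y|^2}{yW^3}\lesssim\|w^{-1}\|_{L^6(3I)}^3\,\|w-1\|_{L^4(3I)}^2\lesssim\varepsilon^2.$$
The claim (13) follows by Cauchy–Schwarz.

Let $G$ be a rational function with poles in the lower half-plane and a zero of order at least two at infinity. Such functions are dense in $H^1(\mathbb H)$. For $\sigma>0$, the function $F_\sigma=F(\cdot+i\sigma)$ is continuous up to $\mathbb R$, has at most logarithmic growth, and satisfies $\|F_\sigma\|_*\le1$. By Green's formula, (13) and Carleson's embedding theorem,
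$$\Big|\int_{\mathbb R}(F_\sigma\circ k)\,G\,dx\Big|=2\Big|\iint_{\mathbb H}G\,\bar\partial(F_\sigma\circ\Phi)\Big|\lesssim\varepsilon\|G\|_1.$$

Let $\sigma\to0$ along a sequence. The functions $F_\sigma\circ k$ converge a.e. to $F\circ k$, and they are bounded in BMO by Lemma 9. Their means over $[0,1]$ therefore stay bounded. So they are bounded in $L^2(dx/(1+x^2))$ and converge in $L^1(dx/(1+x^2))$. The last estimate thus holds for $F$, and Fefferman duality gives $\|P_-(F\circ k)\|_*\lesssim\varepsilon$. ∎

**End of the proof of Theorem 1.** Since $\|\log k'\|_*\le2\Lambda(k)$, the upper bound in (b) follows from Lemma 10 when $\Lambda(k)$ is small, and from Lemma 9 otherwise.

For (a), it is enough to take $X=\mathrm{BMOA}$. Lemma 9 gives $\|B_h\|_e\lesssim1+\Lambda_0(h)$. It remains to show that $\Lambda_0(h)<\varepsilon$ implies $\|B_h\|_e\lesssim\varepsilon$, for small $\varepsilon$.

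By (3) we can write $\log h'=u_0+u_1$, with both terms real, $u_0$ continuous, $\|u_1\|_*\lesssim\varepsilon$ and $\int e^{u_1}dm=1$. Let $h_1$ be an absolutely continuous circle homeomorphism with $h_1'=e^{u_1}$. By (2), $h_1\in\mathrm{SQS}$.

The map $s=h\circ h_1^{-1}$ is absolutely continuous with derivative $e^{u_0}\circ h_1^{-1}$, so it is a $C^1$ diffeomorphism. By [FHS], $B_s$ is compact. By Lemma 9, $\|C_s\|_e\lesssim1$. Since $C_h=C_{h_1}C_s$,
$$B_h=B_{h_1}P_+C_s+P_-C_{h_1}B_s.\tag{14}$$
The second term is compact. Lemma 10 gives $\|B_h\|_e\lesssim\|B_{h_1}\|\,\|C_s\|_e\lesssim\varepsilon$. ∎

**Proof of Theorem 2.** The lower bound follows from (10) and (3). For every homeomorphism, $\|B_h:A\to Y\|\lesssim1$, because $P_-$ is bounded from $L^\infty$ to BMO. If $\Lambda_0(h)<\infty$, then $h\in\mathrm{SQS}$, and Theorem 1(a) gives $\|B_h:A\to Y\|_e\lesssim\Lambda_0(h)$. Now apply (3). ∎

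## 7. The algebra $H^\infty+C$

**Proof of Theorem 3(a).** The functional $D_z$ annihilates $H^\infty$, and $D_zu\to0$ as $|z|\to1$ for continuous $u$. Hence
$$\limsup_{|z|\to1}|D_zu|\le\operatorname{dist}_{L^\infty}(u,H^\infty+C)\qquad(u\in L^\infty).$$
The lower bound follows from the second inequality in (9), Proposition 6 and (3).

The supremum is at most $1$. For the upper bound we may therefore assume $\Lambda_0(h)<\varepsilon$ with $\varepsilon$ small, and use (14). Let $F\in H^\infty$ with $\|F\|_\infty\le1$, and put $F_r(\zeta)=F(r\zeta)$.

The functions $B_sF_r$ lie in VMO and form a relatively compact subset of BMO. As $r\to1$ they converge to $B_sF$ in $L^2$. Thus $B_sF\in\mathrm{VMO}$. The operators $C_{h_1}$ and $P_-$ preserve VMO, so the second term of (14), applied to $F$, lies in VMO.

The first term, applied to $F$, has BMO norm $O(\varepsilon)$, because $\|F\circ s\|_\infty\le1$. Hence $\|P_-(F\circ h-R)\|_*\lesssim\varepsilon$ for some trigonometric polynomial $R$. By duality, $\operatorname{dist}_{L^\infty}(u,H^\infty)\asymp\|P_-u\|_*$ for bounded $u$. Therefore $\operatorname{dist}_{L^\infty}(F\circ h,H^\infty+C)\lesssim\varepsilon$. ∎

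**Proof of Theorem 3(b).** If $h\in\mathrm{SS}$, then $h^{-1}\in\mathrm{SS}$ by (2). By (a), both $C_h$ and $C_{h^{-1}}$ preserve $H^\infty+C$, so $C_h$ is an automorphism.

Conversely, let $\alpha$ be an automorphism. We show that it is induced by a homeomorphism.

**Step 1: $\alpha$ is induced by a measurable map.** The Shilov boundary of $H^\infty$ is the maximal ideal space of $L^\infty$ [G, Ch. V]. The same therefore holds for $H^\infty+C$. An algebra automorphism induces a homeomorphism of the Shilov boundary, so $\alpha$ extends to a $*$-automorphism of $L^\infty$. This extension preserves order, and hence preserves bounded monotone limits.

Choose Borel representatives $h,g:\mathbb T\to\mathbb T$ of $\alpha(\zeta)$ and $\alpha^{-1}(\zeta)$. Then $\alpha u=u\circ h$ for continuous $u$. By the monotone class theorem, the same holds for all bounded Borel $u$. Likewise $\alpha^{-1}u=u\circ g$. In particular, $h_*m$ and $g_*m$ are absolutely continuous, and $g\circ h=h\circ g=\mathrm{id}$ a.e.

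Both $h$ and $\bar h=\alpha(\bar\zeta)$ belong to $H^\infty+C$, so $h\in\mathrm{VMO}$ [Sa]. Since $|h|=1$,
$$1-|P[h](z)|^2=\int|h-P[h](z)|^2d\omega_z\to0\qquad(|z|\to1).\tag{15}$$

**Step 2: $h$ asymptotically preserves harmonic measures.** Let $\nu_z=h_*\omega_z$, and let $\Phi(z)$ be its barycenter. We claim that
$$\|\nu_z-\omega_{\Phi(z)}\|\to0\qquad(|z|\to1).\tag{16}$$

Consider the seminorm $E_z(u)=\|P_-(u\circ\tau_z^{-1})\|_{L^2(m)}$. It is at most $\|u\|_{L^2(\omega_z)}$. For each $u\in H^\infty+C$, it tends to zero as $|z|\to1$. We first show that
$$\varepsilon(z):=\sup_{F\in A_1}E_z(F\circ h)\to0.$$
Otherwise there are $|z_n|\to1$ and $F_n\in A_1$ with $E_{z_n}(F_n\circ h)$ bounded away from zero. By (15) we may assume $P[h](z_n)\to q\in\mathbb T$, so that $\nu_{z_n}$ tends weakly to the point mass at $q$. Lemma 7 gives $f\in H^\infty$ with $E_{z_{n_j}}(f\circ h)\not\to0$. This contradicts $f\circ h\in H^\infty+C$.

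The function $\tilde h=\tau_{\Phi(z)}\circ h\circ\tau_z^{-1}$ has mean zero. It satisfies $\|P_-(F\circ\tilde h)\|_2\le\varepsilon(z)$ for all $F\in A_1$, including $F=\zeta$. Since $\int P_+\tilde h\cdot P_+(F\circ\tilde h)\,dm=0$, we get
$$\Big|\int\zeta F\,d(\tilde h_*m)\Big|=\Big|\int\tilde h\,(F\circ\tilde h)\,dm\Big|\le2\varepsilon(z).$$
By Lemma 4, $\|\nu_z-\omega_{\Phi(z)}\|=\|\tilde h_*m-m\|\lesssim\sqrt{\varepsilon(z)}$. This proves (16).

Integrating $\zeta$ against the measures in (16) gives $\Phi(z)-P[h](z)\to0$. By (15) and Fatou's theorem,
$$|\Phi(z)|\to1\ \text{ as }|z|\to1,\qquad\lim_{r\to1}\Phi(r\zeta)=h(\zeta)\ \text{ a.e.}\tag{17}$$
The same statements hold for $g$ and the barycenter $\Psi(z)$ of $g_*\omega_z$.

**Step 3: $\Phi$ is a quasi-isometry.** Let $\rho$ be the hyperbolic metric. Direct computation gives
$$\|\omega_z-\omega_{z'}\|=\tfrac4\pi\arcsin|\tau_z(z')|,$$
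which is a continuous, strictly increasing function of $\rho(z,z')$. Push-forward does not increase total variation, and $g_*\nu_z=\omega_z$. So (16) and (17) give, as $|z|,|z'|\to1$,
$$\|\omega_{\Phi(z)}-\omega_{\Phi(z')}\|\le\|\omega_z-\omega_{z'}\|+o(1),\qquad\|\omega_{\Psi(\Phi(z))}-\omega_z\|=o(1).$$
Hence there is $L$ such that, for $z$ outside a compact subset of $\mathbb D$,
$$\rho(z,z')\le1\ \Rightarrow\ \rho(\Phi(z),\Phi(z'))\le L,\qquad\rho(\Psi(\Phi(z)),z)\le L.\tag{18}$$

The map $\Phi$ sends compact subsets of $\mathbb D$ to relatively compact ones. Indeed, suppose $z_n\to z\in\mathbb D$ and $\Phi(z_n)\to b\in\mathbb T$. Then $\nu_{z_n}\to\nu_z$ in norm, and $\tau_{\Phi(z_n)}\to-b$ on $\mathbb T\setminus\{b\}$. This would give $0=\int\tau_{\Phi(z_n)}d\nu_{z_n}\to-b$, which is impossible. The same argument applies to $\Psi$.

After increasing $L$, (18) therefore holds on all of $\mathbb D$, and it also holds with $\Phi$ and $\Psi$ interchanged. Subdividing geodesics gives $\rho(\Phi(z),\Phi(z'))\le L\rho(z,z')+L$, and likewise for $\Psi$. The two maps are inverse to each other up to bounded distance. So $\Phi$ is a quasi-isometry of the hyperbolic plane.

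**Step 4: conclusion.** A quasi-isometry of the hyperbolic plane has a limit along every radius, and these limits define a homeomorphism of $\mathbb T$ [BH, Theorem III.H.3.9]. By (17), this homeomorphism equals $h$ a.e. Its inverse is absolutely continuous, because $h_*m\ll m$. Since $F\circ h\in H^\infty+C$ for all $F\in H^\infty$, part (a) gives $d(h)=0$. Thus $h\in\mathrm{SS}$. ∎
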